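\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{as}{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Welfare ordering of voting weight allocations\\ in finite societies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kikuchi showed that, as the number of groups in a two-stage voting system grows, the limit distributions of welfare are stochastically ordered by the cosine between weights and populations. We study the ordering of the welfare distributions themselves. For arbitrary populations, weights and number of groups, we give a sufficient condition and a necessary condition for stochastic dominance, which differ only by a margin of optimal order. We also determine, up to an absolute constant, the advantage in cosine proportionality that guarantees the dominance inequality at a given welfare level. In large societies, the cosine decides the comparison for all vote margins up to a positive fraction of the population, but in general it does not decide stochastic dominance.
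\end{abstract}

\section{Introduction}

When does one allocation of voting weights give a society a better distribution of welfare than another? \citet{Kikuchi} formalizes this question by a partial order: $a\succsim b$ if welfare under allocation $a$ stochastically dominates welfare under allocation $b$. His main theorem concerns a limiting version of this order. If populations and weights are bounded and the distribution of group sizes converges, then normalized welfare has a limit law as the number $n$ of groups grows, and the limit laws are ranked by the cosine proportionality between weights and populations. The theorem does not establish $a\succsim b$ for any $n$, however large. A limit law records only vote margins of order $\sqrt n$, whereas dominance involves all margins, up to order $n$.

This paper treats the order $\succsim$ itself. We associate with each allocation an \emph{inversion profile}, which estimates how large a popular majority can be overruled at each level of probability. The main result is that $a\succsim b$ if the profile of $a$ lies below that of $b$ by a small margin everywhere, and that $b\succsim a$ fails if this happens anywhere (Theorem \ref{thm:main}). A second result gives an explicit advantage in cosine proportionality that guarantees the dominance inequality at a given welfare level (Theorem \ref{thm:cos}). Both hold for every $n$ and all populations and weights, with an absolute constant, which we do not compute. The margins in both are of optimal order (Section \ref{sec:sharp}).

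Under Kikuchi's assumptions, it follows that the cosine ranks the actual welfare distributions over a range of vote margins of order $n$ (Corollary \ref{cor:range}). Dominance for all large $n$ is characterized, apart from cases of equality, by a one-parameter family of disproportionality indices, which reduces to the cosine at one end (Corollary \ref{cor:index}). The rest of the family cannot be ignored. When group sizes have an atomless limit distribution, every nonproportional allocation is eventually incomparable with allocations of arbitrarily small cosine (Corollary \ref{cor:fail}). We also determine when proportional weights dominate all others under winner-take-all (Corollary \ref{cor:wta}).

\bigskip
\noindent
{\bf Relation to the literature.}
The model, the order $\succsim$ and the role of the cosine are due to \citet{Kikuchi}, which is the closest work we know. \citet{BJ} and \citet{BB} find weights that are optimal for expected welfare, \citet{FM} minimize the mean majority deficit, and \citet{KK} compare representation rules when there are many groups. These papers use expectations as their criteria.

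\citet{AN}, \citet{MPST} and \citet{Fritz} relate stochastic dominance between large i.i.d.\ sums to inequalities between cumulant generating functions. Corollary \ref{cor:index} is modeled on these results. They do not apply here, because welfare is the product of one sum and the sign of another. The inversion profile is a minimized form of the entropic value-at-risk of \citet{AJ}.

Our proofs combine exponential tilting with a normal approximation, as in \citet{BR} and \citet{FGL}. The idea of bounding a tail between Gaussian tails at the cost of a bounded shift of the threshold appears in \citet{ZS}, for the binomial law. Lemma \ref{lem:tail} is a bound of this kind for inversion probabilities. Lemma \ref{lem:center} is a Berry--Esseen estimate of a familiar type; see \citet{CCKK} for general results with possibly singular covariance.

\section{Model}
\label{sec:model}

{\bf Social decision.}
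There are $n$ groups with populations $s_i\ge0$, not all zero. A \emph{weight allocation} is a nonzero vector $a\in[0,\infty)^n$. The alternatives are $+1$ and $-1$, and $X_i\in[-1,1]$ is the vote margin for $+1$ in group $i$. An odd nondecreasing rule $r:[-1,1]\to[-1,1]$ turns vote margins into weight margins. The totals are
\[
S=\sum s_iX_i,\qquad T_a=\sum a_ir(X_i).
\]
The decision $D$ is the sign of $T_a$, with ties resolved by an independent fair coin.

\bigskip
\noindent
{\bf Random preferences.}
We keep Kikuchi's distributional assumption.

\begin{as}
The $X_i$ are independent, with a common symmetric distribution under which $r(X_i)$ is not almost surely zero.
\end{as}

Let $\sigma$ and $\tau_a$ be the standard deviations of $S$ and $T_a$, and let $\rho\in(0,1]$ be the correlation between $X_1$ and $r(X_1)$.

\bigskip
\noindent
{\bf Welfare and proportionality.}
Welfare is $W=DS/\sigma$, and $H_a$ is its distribution function under $a$. We write $a\succsim b$ if $H_a(w)\le H_b(w)$ for all $w$. Cosine proportionality, and a decreasing transform of it, are
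\[
c(a)=\frac{\sum s_ia_i}{\sqrt{\sum s_i^2\sum a_i^2}},\qquad
\kappa(a)=\sqrt{1-\rho^2c(a)^2}.
\]
The correlation between $S$ and $T_a$ is $\rho c(a)$. When comparing $a$ and $b$, we measure the largest contribution of a single group by
\[
\mu=\max_i\,\max\left\{\frac{s_i}{\sigma},\frac{a_i}{\tau_a},\frac{b_i}{\tau_b}\right\}.
\]

\bigskip
\noindent
{\bf Inversion profile.}
The \emph{inversion profile} of $a$ is the function
\[
L_a(z)=\inf_{t>0,\,u\ge0}\ \frac1t\left\{\frac{z^2}{2}+\log\E\exp\left(t\frac S\sigma-uT_a\right)\right\},\qquad z>0.
\]
The logarithm is a sum of $n$ terms, one for each group, and the infimum is over two scalars. By Chernoff's bound, $\PP\{S/\sigma>L_a(z),\,T_a\le0\}\le e^{-z^2/2}$. A low profile thus means that large majorities are rarely overruled. The profile takes values in $[0,\sum s_i/\sigma]$. It is concave in $z^2$, and hence continuous.

\section{Finite comparison theorems}
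\label{sec:result}

The following theorems hold with an absolute constant $C_*$. It depends neither on $n$, the populations or the weights, nor on $r$ or the distribution of $X_1$.

\begin{theorem}
\label{thm:main}
For weight allocations $a$ and $b$, consider the inequality
\begin{equation}
L_b(z)-L_a(z)\ge C_*\left(\mu+\mu^2L_b(z)\right).
\label{eq:main}
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:main} holds for every $z\ge2$, then $a\succsim b$.
\item[(ii)] If \eqref{eq:main} holds for some $z\ge2$, then $b\not\succsim a$. More precisely, $H_a(w)<H_b(w)$ at $w=\pm(L_a(z)+L_b(z))/2$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:cos}
Let $c(a)>c(b)$. Then $H_a(w)<H_b(w)$ for every $w\in\R$ such that
\[
\kappa(b)-\kappa(a)\ge C_*\left(\mu+\frac{\mu^2w^2}{\kappa(b)^3}\right).
\]
\end{theorem}

In Kikuchi's setting $\mu$ is of order $n^{-1/2}$, and so is the right side of \eqref{eq:main}. In unnormalized terms, this is the population of a bounded number of groups. The profiles themselves typically grow from order $1$ to order $\sqrt n$ as $z$ increases.

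The proofs rest on four lemmas. Below, $C$ denotes positive absolute constants that may change from line to line, and $A=Be^{\pm\delta}$ means $e^{-\delta}B\le A\le e^\delta B$. Matrices are compared as quadratic forms, and vectors coordinatewise.

\bigskip
\noindent
{\bf Normal approximation on a quadrant.}
For $\alpha,\beta\ge0$, let $f_{\alpha,\beta}(y)=e^{-\alpha y_1-\beta y_2}$ on the positive quadrant of $\R^2$, and $0$ elsewhere. The quadrant may be taken open or closed in all that follows. Let $\phi_\Gamma$ be the density of $N(0,\Gamma)$, and put $J(\alpha,\beta;\Gamma)=\int f_{\alpha,\beta}\,\phi_\Gamma$. For $\delta,v\ge0$,
\begin{align}
J(\alpha',\beta';\Gamma')&\ge e^{-3\delta}J(\alpha,\beta;\Gamma)
&&\text{if }\alpha'\le e^\delta\alpha,\ \beta'\le e^\delta\beta,\ \Gamma'=\Gamma e^{\pm\delta};
\label{eq:J1}\\
J(\alpha,\beta+v;\Gamma)&\ge e^{-v\sqrt{\Gamma_{22}}}J(\alpha,\beta;\Gamma)
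&&\text{if }\Gamma_{12}\le0.
\label{eq:J2}
\end{align}
For \eqref{eq:J1}, substitute $e^{-\delta}y$ for $y$ and use $\phi_{\Gamma'}(e^{-\delta}y)\ge e^{-\delta}\phi_\Gamma(y)$. For \eqref{eq:J2}, apply Jensen's inequality under the density proportional to $f_{\alpha,\beta}\phi_\Gamma$. Under this density and given $y_1$, the coordinate $y_2$ is a normal variable with nonpositive mean and variance at most $\Gamma_{22}$, conditioned to be positive. Its mean is therefore at most $\sqrt{\Gamma_{22}}$.

\begin{lem}
\label{lem:quad}
There is an absolute integer $h\ge1$ with the following property. Let $Z$ be a finite sum of independent centered random vectors in $[-2,2]^2$, with covariance matrix $\Gamma\ge hI$ and $\Gamma_{12}\le0$. Let $Z^*\sim N(0,\Gamma)$, $\lambda_j=\sqrt{(\Gamma^{-1})_{jj}}$ and $\nu=\lambda_1+\lambda_2$. Write $f=f_{\alpha,\beta}$ and $J=J(\alpha,\beta;\Gamma)$, and let $d\in[-h,h]^2$ and $p\in[0,\infty)^2$.
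\begin{itemize}
\item[(i)] If $\alpha,\beta\le1$, then $|\E f(Z+d-p)-\E f(Z^*-p)|\le C(\alpha+\beta+\nu)J$.
\item[(ii)] For all $\alpha,\beta\ge0$, we have $\E f(Z+d-p)\le e^{C(\alpha+\beta+\nu)}J$ and $\E f(Z)\ge e^{-C(\alpha+\beta+\nu)}J$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
(i) We prove the bound with constant $C_0e^{2|d|_\infty}$, where $C_0$ does not depend on $h$. Let $\delta\le1$ be a small absolute constant and $h\ge\delta^{-2}$, so that $\lambda_j\le\delta$. If $\varrho\le0$ is the correlation of $\Gamma$, then $\lambda=(\lambda_1,\lambda_2)$ satisfies $\lambda^\top\Gamma\lambda=2/(1-\varrho)\le2$.

Take $\omega\in[-\delta,\delta]^2$, and put $\zeta=\lambda+\mathrm{i}\omega$ and $A=\omega^\top\Gamma\omega$. Expanding the logarithm of the transform of each summand gives
\[
\E e^{\zeta\cdot Z}=\exp\left\{\tfrac12\zeta^\top\Gamma\zeta+O\big(|\zeta|_1(1+A)\big)\right\}.
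\]
Here $\operatorname{Re}\zeta^\top\Gamma\zeta\le2-A$ and $|\zeta|_1\le4\delta$. The Cauchy--Schwarz inequality also gives $|\zeta|_1\le\nu(1+\sqrt A)$. So, for $\delta$ small enough,
\begin{equation}
\left|\E e^{\zeta\cdot(Z+d)}-\E e^{\zeta\cdot Z^*}\right|\le Ce^{2|d|_\infty}\nu(1+A)^{3/2}e^{-A/4}.
\label{eq:cf}
\end{equation}

We use Selberg's functions \citep[see][]{Vaaler}. For each $R>0$ there are integrable functions $g_R^-\le\mathbf 1_{(0,R)}\le\mathbf 1_{[0,R]}\le g_R^+$ with $\|g_R^\pm-\mathbf 1_{[0,R]}\|_1=2\pi/\delta$, whose transforms $\int g_R^\pm(y)e^{-\mathrm{i}\omega y}dy$ vanish for $|\omega|>\delta$. They are bounded and continuous jointly in $(R,y)$. Put $\alpha'=\alpha+\lambda_1$ and $\beta'=\beta+\lambda_2$. Averaging $g_R^\pm$ over $R$ with density $\alpha'e^{-\alpha'R}$ gives a majorant $g_1^+$ and a minorant $g_1^-$ of the function $e^{-\alpha'y}$ on the positive half-line, with the same $L^1$ error and Fourier support. Define $g_2^\pm$ in the same way from $\beta'$. We combine them by the standard product construction
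\[
g^+=g_1^+\otimes g_2^+,\qquad g^-=g_1^-\otimes g_2^++g_1^+\otimes g_2^--g_1^+\otimes g_2^+.
\]
Then $g^-\le f_{\alpha',\beta'}\le g^+$. Since $\alpha',\beta'\le2$,
\[
\|g^\pm\|_1\le\frac{C}{\alpha'\beta'},\qquad
\|g^\pm-f_{\alpha',\beta'}\|_1\le\frac{C(\alpha'+\beta')}{\alpha'\beta'}.
\]

The functions $f^\pm(y)=e^{\lambda\cdot y}g^\pm(y)$ satisfy $f^-\le f\le f^+$. Fourier inversion of $g^\pm$, together with \eqref{eq:cf} and $|e^{-\zeta\cdot p}|\le1$, gives
\[
|\E f^\pm(Z+d-p)-\E f^\pm(Z^*-p)|\le\frac{Ce^{2|d|_\infty}\nu}{\alpha'\beta'\sqrt{\det\Gamma}}.
\]
Since $e^{\lambda\cdot y}\phi_\Gamma(y)\le C/\sqrt{\det\Gamma}$, we also have
\[
\E|f^\pm-f|(Z^*-p)\le\frac{C(\alpha'+\beta')}{\alpha'\beta'\sqrt{\det\Gamma}}.
\]
Finally, on $[0,1/\alpha']\times[0,1/\beta']$ we have $\alpha y_1+\beta y_2\le2$ and $(y^\top\Gamma^{-1}y)^{1/2}\le\lambda\cdot y\le2$. Hence $1/(\alpha'\beta'\sqrt{\det\Gamma})\le CJ$, which proves the bound. We now fix $h$ and $\delta_0\in(0,1]$ so that $C_0(\delta_0+2/\sqrt h)\le1/2$.

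(ii) The entries of $\Gamma^{-1}$ are nonnegative, so $\phi_\Gamma(y+p)\le\phi_\Gamma(y)$ for $y\ge0$, and $\E f(Z^*-p)\le J$. If $\alpha+\beta\le\delta_0$, both claims follow from (i), whose error is at most $J/2$ when $d=0$.

Otherwise let $R=(\alpha+\beta)/\delta_0>1$ and $J_1=J(\alpha/R,\beta/R;\Gamma)$. By \eqref{eq:J1}, $J\le J_1\le R^3J$. The upper bound follows from $f\le f_{\alpha/R,\beta/R}$ and (i). For the lower bound, the function $\psi(v)=\E f_{v\alpha/R,\,v\beta/R}(Z)$ is log-convex. By (i) and \eqref{eq:J1}, $\psi(1)\ge J_1/2$ and $\psi(1/2)\le12J_1$. Thus $\E f(Z)=\psi(R)\ge24^{-2(R-1)}J/2$.
\end{proof}

\bigskip
\noindent
{\bf Change of units and tilting.}
Put $N=\mu^{-2}$. We may assume that $N$ exceeds a large absolute constant $N_0$, because otherwise the hypotheses of both theorems cannot hold when $C_*>N_0$. Until the end of the proofs of the theorems, $S$ and $T$ stand for $S/(\mu\sigma)$ and $T_a/(\mu\tau_a)$. The same notation applies to $b$, and we add subscripts when needed. Thus
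\[
S=\sum\xi_i,\qquad T=\sum\eta_i,\qquad\Var S=\Var T=N,
\]
where $\xi_i$ and $\eta_i$ are odd nondecreasing functions of $X_i$, bounded by $1$ in absolute value. Let $\gamma=\rho c(a)$ and $m=\kappa(a)\sqrt N$, and let $\Sigma$ be the covariance matrix of $(S,-T)$. For $t,u\ge0$ define
\[
K(t,u)=\log\E e^{tS-uT},\qquad k(t)=\inf_{u\ge0}K(t,u),\qquad
\ell(z)=\frac{L_a(z)}\mu=\inf_{t>0}\frac{z^2/2+k(t)}t.
\]
Both $K$ and $k$ are convex and nonnegative, and vanish at the origin.

Let $\PP_{t,u}$ be the measure with density $e^{tS-uT-K(t,u)}$, and write $\theta=t+u$. Under $\PP_{t,u}$ the groups remain independent, and the law of each has density $e^{\pm2\theta}$ with respect to its original law. Since $\Var U=\min_v\E(U-v)^2$, the covariance matrix of $(S,-T)$ under $\PP_{t,u}$ satisfies
\begin{equation}
\Sigma_{t,u}=\Sigma e^{\pm2\theta}.
\label{eq:cov}
\end{equation}
This matrix is the Hessian of $K$. Its off-diagonal entry is nonpositive, because $\xi_i$ and $\eta_i$ are nondecreasing in the same variable. Put
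\[
V=\Var(tS-uT)=m^2t^2+N(u-\gamma t)^2,\qquad Y=t\,\partial_tK+u\,\partial_uK-K.
\]
Taylor's formula on the segment from $0$ to $(t,u)$, expanded at each end in turn, gives
\begin{equation}
K=\tfrac12Ve^{\pm2\theta},\qquad Y=\tfrac12Ve^{\pm2\theta},\qquad
k(t)\le K(t,\gamma t)\le\tfrac12e^{4t}m^2t^2.
\label{eq:quad}
\end{equation}

\begin{lem}
\label{lem:tilt}
For $t>0$ and $\iota\in\{0,h\}$ there is a unique $u=u_\iota(t)\ge0$ with $\E_{t,u}T=-\iota$. It is continuous in $t$, and $k(t)=K(t,u_0(t))$. Moreover:
\begin{itemize}
\item[(i)] $\E_{t,0}T=\gamma Nte^{\pm t}$ and $u=(\gamma t+\iota/N)e^{\pm3\theta}$.
\item[(ii)] $\theta\le C\{t+(k(t)+\iota)/N\}$.
\item[(iii)] $k(t)=\frac12m^2t^2(1+O(t^2))$ for $t\le1$.
\item[(iv)] $\ell(z)\le Mz+Cz^3/M$ for all $M\ge\max\{m,z\}$, and $\ell(z)\ge mz-Cz^3/m$ if $m>0$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
By symmetry, $\E_{t,0}T=\sum\E[\eta_i\sinh t\xi_i]/\E\cosh t\xi_i$. This equals $\gamma Nte^{\pm t}$, since $\xi_i\eta_i\ge0$. The derivative of $\E_{t,u}T$ in $u$ is negative, with absolute value $Ne^{\pm2\theta}$. As $u\to\infty$, $\E_{t,u}T$ tends to $-\sum\|\eta_i\|_\infty\le-N<-h$. This proves the opening claims and (i).

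(ii) We may assume $u\ge2t$, so that $V\ge Nu^2/4$. Since $u$ minimizes $K(t,v)-\iota v$ over $v\ge0$, we have $K(t,u)\le k(t)+\iota u$. If $u\le1$, then \eqref{eq:quad} gives $Nu^2\le C(Nt^2+\iota u)$, so $u\le C(t+\iota/N)$. If $u>1$, convexity gives $K(t,u)\ge uK(t/u,1)\ge Nu/C$. For $N_0$ large it follows that $u\le Ck(t)/N$.

(iii) We have $k(t)\le\sum\{\E\cosh t(\xi_i-\gamma\eta_i)-1\}\le m^2(\cosh2t-1)/4$. Conversely, let $u=u_0(t)$ and $v_i=\E(t\xi_i-u\eta_i)^2\le\theta^2$. Then
\[
k(t)\ge\sum\log(1+v_i/2)\ge\frac{m^2t^2}{2+\theta^2},
\]
and $\theta\le Ct$ by (ii).

(iv) For the upper bound, take $t=z/M$. The lower bound is trivial if $m<2z$. Otherwise, (iii) gives $(z^2/2+k(t))/t\ge mz-Cz^3/m$ for $t\le2z/m$. For larger $t$ the same bound holds, because $k(t)/t$ is nondecreasing and is at least $mz-Cz^3/m$ at $t=2z/m$.
\end{proof}

\bigskip
\noindent
{\bf Inversion probabilities.}
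Define
\[
F^-(x)=\PP\{S>x,\,T<0\},\qquad F^+(x)=\PP\{S\ge x,\,T\le0\}.
\]
By symmetry,
\begin{equation}
\begin{aligned}
\PP\{DS\le-x\}&=2\PP\{S\ge x,\,D=-1\}&&(x>0),\\
\PP\{DS\le x\}&=\PP\{|S|\le x\}+2\PP\{S>x,\,D=-1\}&&(x\ge0).
\end{aligned}
\label{eq:H}
\end{equation}
The law of $S$ does not depend on the allocation. Hence, for $x\ge0$,
\begin{equation}
H_b(\pm\mu x)-H_a(\pm\mu x)\ge2\{F_b^-(x)-F_a^+(x)\}.
\label{eq:reduce}
\end{equation}
The next two lemmas compare $F^\pm$ with the corresponding probabilities for a normal vector $(S^*,-T^*)\sim N(0,\Sigma)$.

\begin{lem}
\label{lem:center}
For all $x\ge0$,
\[
\left|F^\pm(x)-\frac1{2\pi}\int_0^{\arccos\gamma}\exp\left(-\frac{x^2}{2N\sin^2\varphi}\right)d\varphi\right|\le\frac C{\sqrt N}.
\]
Consequently, if $m_b-m_a$ exceeds a sufficiently large absolute constant, then $F_a^+(x)<F_b^-(x)$ for $0\le x\le3m_b$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:center}]
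Let $B=(B_1,B_2)$, where each coordinate is a sum of $h$ fair signs, all independent of each other and of the preferences. Put $Z=(S,-T)+B$, $d=(h,h)$ and $p=(x,0)$. Then
\[
\PP\{Z-d-p>0\}\le F^-(x)\le F^+(x)\le\PP\{Z+d-p\ge0\}.
\]
Write the correlation of $\Gamma=\Sigma+hI$ as $-\cos\varphi_0$, with $0<\varphi_0\le\pi/2$. Then $J(0,0;\Gamma)=\varphi_0/(2\pi)$ and $\nu=2/(\sqrt{N+h}\sin\varphi_0)$. By Lemma \ref{lem:quad}(i), both outer probabilities are within $C/\sqrt N$ of $\PP\{Z^*>p\}$. Now $Z^*$ is distributed as $(S^*,-T^*)$ plus independent $N(0,hI)$ noise, and $S^*$ and $T^*$ have densities at most $N^{-1/2}$. Removing the noise therefore changes the probability by at most $C/\sqrt N$. In polar coordinates, $\PP\{S^*>x,\,T^*<0\}$ is the stated integral.

For the last claim, substitute $v=\sqrt N\sin\varphi$ and keep only the range $(m_a+m_b)/2\le v\le m_b$. This shows that the normal probability for $b$ exceeds that for $a$ by at least $e^{-18}(m_b-m_a)/(4\pi\sqrt N)$.
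\end{proof}

For the tails, let $q=\sqrt{1-\gamma^2}/\gamma\in[0,\infty]$, let $U_1,U_2$ be independent standard normal variables, and put
\[
G(z)=\PP\{S^*>mz,\,T^*<0\}=\PP\{0<U_2<q(U_1-z)\}.
\]
Conditioning on $U_1$ shows that \emph{$G(z)$ is strictly increasing and concave in $q$, and is zero at $q=0$}. If $m>0$, translating the normal density by $(mz,0)$ gives
\[
G(z)=e^{-z^2/2}j(z),\qquad\text{where }j(z)=J(z/m,\gamma z/m;\Sigma)\text{ is decreasing.}
\]

\begin{lem}
\label{lem:tail}
Let $z\ge2$ and $\Delta(z)=1+\ell(z)/N$. There is an absolute constant $C_1$ such that:
\begin{itemize}
\item[(i)] $F^+(x)\le G(z)$ for $x\ge\ell(z)+C_1\Delta(z)$. More precisely, either $F^+(x)=0$ for all $x>\ell(z)$, or the infimum defining $\ell(z)$ is attained at some $t$ such that, with $\theta=t+u_0(t)$,
\begin{equation}
\theta\le Ct\Delta(z)\quad\text{and}\quad F^+(\ell(z)+g)\le e^{C\theta-tg}G(z)\ \text{ for all }g\ge0.
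\label{eq:upper}
\end{equation}
\item[(ii)] $F^-(x)\ge G(z)$ for $0\le x\le\ell(z)-C_1\Delta(z)$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
If $m=0$, then $S=T$ and $\ell=0$, and both parts are trivial. Let $m>0$, and define $t_0>0$ by $k(2t_0)=1$. For $t\ge t_0$, \eqref{eq:quad} and $N\ge\max\{1,m^2\}$ imply
\begin{equation}
m^{-2}\le2t^2e^{8t},\qquad N^{-1/2}\le Ct.
\label{eq:t0}
\end{equation}
For such $t$, take $u=u_\iota(t)$ and $x_t=\E_{t,u}S$, so that $Y=tx_t+u\iota-K(t,u)$. With $B$ as in the previous proof, the vector
\[
Z=(S-x_t,\,-T-\iota)+B
\]
satisfies the assumptions of Lemma \ref{lem:quad} under $\PP_{t,u}$, with $\Gamma=\Sigma_{t,u}+hI$. We have $\Sigma\ge(m^2/2)I$ and $(\Sigma^{-1})_{jj}=m^{-2}$. So \eqref{eq:cov} and \eqref{eq:t0} give
\begin{equation}
\Gamma=\Sigma e^{\pm C\theta},\qquad\nu\le\min\{2,\,2e^\theta/m\}\le C\theta.
\label{eq:Gamma}
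\end{equation}
The change of measure is
\begin{equation}
d\PP/d\PP_{t,u}=\exp\{-Y-t(S-x_t)-u(-T-\iota)\}.
\label{eq:RN}
\end{equation}

(i) Take $\iota=0$. Then $x_t=k'(t)$ and $Y=tk'(t)-k(t)$ for every $t>0$, and the derivative of $(z^2/2+k(t))/t$ is $(Y-z^2/2)/t^2$. If $Y<z^2/2$ for all $t$, then $\ell(z)=\lim_{t\to\infty}k(t)/t$. In this case the bound $F^+(x)\le e^{k(t)-tx}$ shows that $F^+(x)=0$ for $x>\ell(z)$.

Otherwise choose $t$ with $Y=z^2/2$. It attains the infimum, and $\ell(z)=x_t$. By convexity $k(2t)\ge Y\ge1$, so $t\ge t_0$. Since $k(t)\le t\ell(z)$, Lemma \ref{lem:tilt}(ii) gives $\theta\le Ct\Delta(z)$. With $d=(h,h)$ and $p=(g,0)$, \eqref{eq:RN} and Lemma \ref{lem:quad}(ii) give
\[
F^+(x_t+g)\le e^{-Y-tg+2h\theta}\,\E_{t,u}f_{t,u}(Z+d-p)\le e^{-Y-tg+C\theta}J(t,u;\Gamma).
\]
By \eqref{eq:J1}, \eqref{eq:Gamma} and Lemma \ref{lem:tilt}(i), $J(t,u;\Gamma)\le e^{C\theta}j(mt)$. By \eqref{eq:quad}, $z^2=2Y\le2e^{4\theta}k(t)\le e^{8\theta}m^2t^2$, so $j(mt)\le e^{C\theta}j(z)$. This proves \eqref{eq:upper}, and hence (i).

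(ii) Take $\iota=h$ and $t\ge t_0$. The event $\{Z>0\}$ implies $S>x_t-h$ and $T<0$. By \eqref{eq:RN} and Lemma \ref{lem:quad}(ii),
\[
F^-(x_t-h)\ge e^{-Y-h\theta}\,\E_{t,u}f_{t,u}(Z)\ge e^{-Y-C\theta}J(t,u;\Gamma).
\]
By \eqref{eq:J1}, \eqref{eq:Gamma} and Lemma \ref{lem:tilt}(i), $J(t,u;\Gamma)\ge e^{-C\theta}J(t,\gamma t+h/N;\Sigma)$. By \eqref{eq:J2} and \eqref{eq:t0}, this is at least $e^{-C\theta}j(mt)$. Also $mt\le e^\theta\sqrt{2Y}$ by \eqref{eq:quad}. Since $j$ is decreasing, there is an absolute constant $C_2>0$ such that
\begin{equation}
F^-(x_t-h)\ge e^{-Y-C_2\theta}j(\sqrt{2Y})\ge G\left(\sqrt{2(Y+C_2\theta)}\right).
\label{eq:lower}
\end{equation}

The quantity $Y+C_2\theta$ is continuous and unbounded in $t$. We bound its value at $t=t_0$. The tangent plane of $K$ at $(t,u)$ shows that $1=k(2t)\ge tx_t-uh$, so $Y\le1+2uh$. Moreover $\theta\le Ct_0$, by Lemma \ref{lem:tilt}(ii) and \eqref{eq:t0}. The value at $t_0$ is therefore at most $1+C_3t_0$, with $C_3$ absolute.

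If $z^2/2<1+C_3t_0$, then $\ell(z)\le(z^2/2+1)/(2t_0)\le3C_3/2$, because $z\ge2$. In this case (ii) is vacuous for large $C_1$. Otherwise choose $t\ge t_0$ with $Y+C_2\theta=z^2/2$. Then $F^-(x_t-h)\ge G(z)$ by \eqref{eq:lower}, and
\[
\ell(z)\le\frac{Y+C_2\theta+K(t,u)}t\le x_t+(h+C_2)\frac\theta t.
\]
Since $k(t)\le K(t,u)\le tx_t+h\theta$, Lemma \ref{lem:tilt}(ii) and \eqref{eq:t0} give $\theta/t\le C(1+\max\{x_t,0\}/N)$ when $N_0$ is large. Whether or not $x_t\le\ell(z)$, it follows that $x_t-h\ge\ell(z)-C_1\Delta(z)$ for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the present units, \eqref{eq:main} reads $\ell_b(z)-\ell_a(z)\ge C_*\Delta_b(z)$. It implies $\Delta_a(z)\le\Delta_b(z)$. We take $C_*\ge2C_1$ sufficiently large.

(i) By \eqref{eq:reduce}, it suffices to show that $F_a^+(x)\le F_b^-(x)$ for all $x\ge0$. Lemma \ref{lem:tilt}(iv) gives $|\ell(2)-2m|\le C$ for each allocation, so $m_b-m_a\ge C_*/2-C$. Hence $G_a\le G_b$, $\ell_b(2)\le3m_b$, and Lemma \ref{lem:center} covers $x\le3m_b$.

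Let $x>3m_b$. The continuous function $A(z)=\ell_a(z)+C_1\Delta_a(z)$ satisfies $A(z)\le\ell_b(z)-C_1\Delta_b(z)$ for $z\ge2$. In particular $A(2)<x$. If $A(z)=x$ for some $z\ge2$, Lemma \ref{lem:tail} gives
\[
F_a^+(x)\le G_a(z)\le G_b(z)\le F_b^-(x).
\]
If not, then $A(z)<x$ for all $z\ge2$, and $F_a^+(x)\le\inf_zG_a(z)=0$.

(ii) Let $x=(\ell_a(z)+\ell_b(z))/2$. Since $\ell_b(z)>0$, we have $m_b>0$, and Lemma \ref{lem:tail}(ii) gives $F_b^-(x)\ge G_b(z)>0$. We show that $F_a^+(x)<G_b(z)$. We may assume that \eqref{eq:upper} holds for $a$; let $t$, $u$ and $\theta$ be the corresponding values.

Since $t$ is optimal for $a$ and $\ell_a(z)<\ell_b(z)$, we have $k_a(t)<k_b(t)$. By \eqref{eq:quad}, this implies $m_a\le e^{3\theta}m_b$. Next, $K(t,0)$ is the same for both allocations. Expand $K_a(t,\cdot)$ at its minimizer $u$, and expand $K_b(t,\cdot)$ at $0$ with increment $v=\gamma_bte^{-5t}$. By \eqref{eq:cov} and Lemma \ref{lem:tilt}(i),
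\begin{align*}
K(t,0)-k_a(t)&\le\tfrac12e^{2\theta}Nu^2\le\tfrac12e^{8\theta}N\gamma_a^2t^2,\\
K(t,0)-k_b(t)&\ge v\gamma_bNte^{-t}-\tfrac12e^{4t}Nv^2=\tfrac12e^{-6t}N\gamma_b^2t^2.
\end{align*}
Thus $\gamma_b\le e^{7\theta}\gamma_a$, and so $q_a\le e^{10\theta}q_b$. Monotonicity and concavity in $q$ give $G_a(z)\le e^{10\theta}G_b(z)$. Now apply \eqref{eq:upper} with $g=x-\ell_a(z)\ge C_*\Delta_a(z)/2$:
\[
F_a^+(x)\le\exp\{(C-C_*/2)\,t\Delta_a(z)\}\,G_b(z)<G_b(z).
\]
The claim follows from \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cos}]
Put $x=|w|/\mu$ and $d=m_b-m_a$. The hypothesis reads $d\ge C_*(1+x^2/m_b^3)$. Since $d\le m_b\le\sqrt N$, it implies $N\ge C_*^2$ and $x\le m_b^2/\sqrt{C_*}\le N$. If $x\le3m_b$, use Lemma \ref{lem:center} and \eqref{eq:reduce}.

Otherwise let $z=x/(m_b-d/4)\ge3$ and $M=m_b-d/2$. For large $C_*$ we have $M\ge\max\{m_a,z\}$ and $z^2/M\le4d/C_*$. Lemma \ref{lem:tilt}(iv) then gives
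\[
\ell_a(z)\le x-zd/8\le x-C_*/4,\qquad\ell_b(z)\ge x+zd/8\ge x+C_*/4.
\]
Because $x\le N$ and $N\ge C_*^2$, it follows for large $C_*$ that
\[
\ell_a(z)+C_1\Delta_a(z)\le x\le\ell_b(z)-C_1\Delta_b(z).
\]
By Lemma \ref{lem:tail}, $F_a^+(x)\le G_a(z)<G_b(z)\le F_b^-(x)$, and \eqref{eq:reduce} completes the proof.
\end{proof}

\section{Large number of groups}
\label{sec:large}

We return to the original units and consider Kikuchi's sequence of societies.

\begin{as}
The populations $s_1,s_2,\dots$ lie in $[0,\bar s]$, and the empirical distribution $\Psi^n$ of the first $n$ converges weakly to a law $\Psi^*$ not concentrated at $0$. Allocations have the form $a_i=a(s_i)$, where $a$ is a bounded nonnegative Borel function that is $\Psi^*$-a.e.\ continuous and not $\Psi^*$-a.e.\ zero.\footnote{The continuity condition is not stated in \citet{Kikuchi}. Some such condition is needed to deduce the convergence of $c(a)$ from that of $\Psi^n$.}
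\end{as}

Then $c(a)$ has a limit $c^*(a)$, and $\sigma$, $\tau_a$ and $1/\mu$ are of order $\sqrt n$. Theorem \ref{thm:cos} immediately gives the following.

\begin{cor}
\label{cor:range}
If $c^*(a)>c^*(b)$, there is $\varepsilon>0$ such that, for all large $n$, $H_a(w)<H_b(w)$ whenever $|w|\le\varepsilon\sqrt n$.
\end{cor}

Kikuchi's theorem corresponds to bounded $w$. It is recovered by letting $n\to\infty$ in \eqref{eq:H} and Lemma \ref{lem:center}, since the integral there is strictly decreasing in $\gamma$.

To cover all $w$, let $\Lambda(y,v)=\log\E\exp\{yX_1-vr(X_1)\}$, and define the \emph{disproportionality of order $t$} by
\[
e_a(t)=\frac1t\inf_{u\ge0}\int\Lambda(ts,ua(s))\,d\Psi^*(s),\qquad e_a(\infty)=\lim_{t\to\infty}e_a(t).
\]
We show below that, as $t\to0$,
\begin{equation}
e_a(t)=\frac t2\left(1-\rho^2c^*(a)^2\right)\E(X_1^2)\int s^2d\Psi^*(s)+O(t^3).
\label{eq:small}
\end{equation}
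The cosine is thus the index of order zero. At the other end, if $r(x)=x$, then $e_a(\infty)$ is a constant multiple of $\min_v\int|s-va(s)|\,d\Psi^*(s)$.

\begin{cor}
\label{cor:index}
Let $a$ and $b$ be weight allocations.
\begin{itemize}
\item[(i)] If $c^*(a)>c^*(b)$ and $e_a(t)<e_b(t)$ for all $t\in(0,\infty]$, then $a\succsim b$ for all large $n$.
\item[(ii)] If $a\succsim b$ for infinitely many $n$, then $c^*(a)\ge c^*(b)$ and $e_a(t)\le e_b(t)$ for all $t\in(0,\infty]$.
\end{itemize}
\end{cor}

\begin{proof}
Let $e_a^n(t)=\min_{v\ge0}\int t^{-1}\Lambda(ts,tva(s))\,d\Psi^n(s)$. By Lemma \ref{lem:tilt}(ii) and $k(t)\le nt$, the minimizing $v$ is bounded uniformly in $t$ and large $n$. The function $t^{-1}\Lambda(ty,tv)$ is nondecreasing in $t$ and $1$-Lipschitz in $y$ and $v$, and it extends continuously to $t\in[0,\infty]$. The empirical law of $(s_i,a_i)$ converges weakly. So the integrals converge uniformly over $t$ and bounded $v$. Hence $e_a^n\to e_a$ uniformly, the infimum defining $e_a$ is attained, and $e_a$ is continuous on $[0,\infty]$ with $e_a(0)=0$. Lemma \ref{lem:tilt}(iii) now gives \eqref{eq:small}. Moreover, uniformly in $y>0$,
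\begin{equation}
\frac\sigma nL_a(\sqrt{2ny})=\inf_{t>0}\left\{\frac yt+e_a^n(t)\right\}\ \to\ R_a(y):=\inf_{t>0}\left\{\frac yt+e_a(t)\right\}.
\label{eq:R}
\end{equation}
The right side of \eqref{eq:main} is $O(n^{-1/2})$ uniformly in $z$.

(i) By Lemma \ref{lem:tilt}(iv) with $M=(m_a+m_b)/2$, there is $y_0>0$ such that, for large $n$,
\[
L_b(z)-L_a(z)\ge z\{\kappa(b)-\kappa(a)\}/4\quad\text{for }2\le z\le\sqrt{2ny_0}.
\]
Let $y\ge y_0$. Since $R_b(y)\le e_b(\infty)$, the infimum defining $R_b(y)$ may be restricted to $t\ge t_1:=y_0/(1+e_b(\infty))$. Thus $R_b(y)-R_a(y)\ge\min_{[t_1,\infty]}(e_b-e_a)>0$. Together with \eqref{eq:R}, these bounds show that \eqref{eq:main} holds for all $z\ge2$ when $n$ is large. Apply Theorem \ref{thm:main}(i).

(ii) Suppose $e_b(t)<e_a(t)$ for some $t\in(0,\infty)$. Let $x$ be a subgradient at $t$ of the convex function $v\mapsto ve_a(v)$, and put $y=t(x-e_a(t))\ge0$. Then $t$ attains $R_a(y)$, so $R_b(y)<R_a(y)$. Here $y>0$, since $R_a(0)=0$. By \eqref{eq:R} and Theorem \ref{thm:main}(ii) with $a$ and $b$ interchanged, $a\not\succsim b$ for all large $n$, a contradiction. The remaining inequalities follow from continuity and \eqref{eq:small}.
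\end{proof}

One might hope that $\succsim$ itself agrees with the cosine ordering for large $n$. This is false for every rule $r$ and every preference distribution. Denote the proportional allocation by $a^\circ(s)=s$.

\begin{cor}
\label{cor:fail}
Let $\Psi^*$ be atomless and $c^*(a)<1$. For every $\varepsilon>0$ there is a continuous increasing allocation $b$ with $c^*(b)<\varepsilon$ such that, for all large $n$, neither $a\succsim b$ nor $b\succsim a$.
\end{cor}

\begin{proof}
By \eqref{eq:small}, $e_{a^\circ}(t)<e_a(t)$ for some $t>0$. Let $g_j(s)=j^{2/3}\Psi^*(s)^j$, where $\Psi^*(s)$ is the distribution function, and let $b_j=a^\circ+g_j$. As $j\to\infty$, we have $\int g_j\,d\Psi^*\to0$ and $\int g_j^2\,d\Psi^*\to\infty$. Hence $c^*(b_j)\to0$. Since $\Lambda$ is Lipschitz, $\limsup e_{b_j}(t)\le e_{a^\circ}(t)$. So for large $j$, $c^*(b_j)<\min\{\varepsilon,c^*(a)\}$ and $e_{b_j}(t)<e_a(t)$. Corollary \ref{cor:index}(ii) excludes dominance in both directions.
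\end{proof}

\begin{cor}
\label{cor:wta}
Let $r(x)=\sign x$ and $\PP\{X_1=0\}=0$.
\begin{itemize}
\item[(i)] If $|X_1|$ is symmetric about its mean, as when $X_1$ is uniform, then $a^\circ\succsim a$ for every $a$ and every $n$.
\item[(ii)] Otherwise, if the support of $\Psi^*$ contains two positive points, then for every $a$, including $a^\circ$, there is $b$ such that $a\not\succsim b$ for all large $n$.
\end{itemize}
\end{cor}

\begin{proof}
Let $\beta=\E|X_1|$.

(i) The variable $X_i-\beta\sign X_i$ is symmetric and independent of $\sign X_i$. Given all the signs, $S$ is therefore symmetric about $\beta T_{a^\circ}$. Among decisions based on the signs, $D=\sign T_{a^\circ}$ thus minimizes the conditional probability of $\{DS\le x\}$ for every $x$.

(ii) With $Q(y)=\E e^{y|X_1|}$, we have $\Lambda(y,v)=\log\{(e^{-v}Q(y)+e^vQ(-y))/2\}$. Its unique minimizer in $v$ is $v(y)=\frac12\log\{Q(y)/Q(-y)\}$, and $v(y)/y\to\beta$ as $y\to0$. Let $b_t(s)=v(ts)$. By Corollary \ref{cor:index}(ii), it suffices to find $t$ with $e_{b_t}(t)<e_a(t)$.

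If there is none, then for each $t>0$ there is $u_t>0$ with $u_ta(s)=v(ts)$ for $\Psi^*$-almost all $s$. Let $0<s<s'$ be points of the support. By continuity, $v(ts)/v(ts')$ does not depend on $t$, and letting $t\to0$ shows that it equals $s/s'$. So $v(y)/y$ is unchanged when $y$ is multiplied by $s/s'$. Iterating gives $v(y)=\beta y$. This means $Q(y)e^{-\beta y}=Q(-y)e^{\beta y}$ for all $y$, so $|X_1|-\beta$ is symmetric, a contradiction.
\end{proof}

\section{Sharpness and extensions}

\subsection{Sharpness of the margins}
\label{sec:sharp}

The examples below show that $C_*$ cannot be replaced by a sequence tending to zero with $\mu$, in either part of Theorem \ref{thm:main} or in either term of Theorem \ref{thm:cos}. In all of them $n$ is large, $s_i=1$, $X_i=\pm1$ and $r(x)=x$. Allocations are vectors, as in Section \ref{sec:model}, and $\mu$ is of order $n^{-1/2}$. Let $a^j$ give weight $1$ to the first $j$ groups and $0$ to the others. Then
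\begin{equation}
\kappa(a^j)=\sqrt{1-j/n},\qquad\sqrt nL_{a^j}(z)=\inf_{t>0}\frac{z^2/2+(n-j)\log\cosh t}t.
\label{eq:ex}
\end{equation}

\bigskip
\noindent
{\bf Theorem \ref{thm:main}(i) and the first term of Theorem \ref{thm:cos}.}
Let $n$ be odd and $j\in[n/4,3n/4]$ even. Obtain $b^j$ from $a^j$ by replacing the zero weights with a tiny $\epsilon>0$. This only resolves the ties of $a^j$, and it resolves them in favor of the majority. Hence
\[
H_{b^j}(0)=H_{a^j}(0)-\tfrac12\PP\{T_{a^j}=0\}\le H_{a^j}(0)-\frac1{3\sqrt n}.
\]
Let $i=2\lceil\sqrt n/100\rceil$. Suppose $H_{a^{j+i}}(0)\le H_{b^j}(0)$ whenever $j$ and $j+i$ are in the stated range. Then $H_{a^j}(0)$ would fall by at least $1/(3\sqrt n)$ in each of about $25\sqrt n$ steps, which is impossible. So for some $j$, the allocations $a=a^{j+i}$ and $b=b^j$ satisfy $H_a(0)>H_b(0)$.

Yet $\kappa(b)-\kappa(a)\ge1/(C\sqrt n)$. For $z\ge2$, the infimum in \eqref{eq:ex} may be restricted to $t\ge2/\sqrt n$, which gives $L_{a^j}(z)-L_a(z)\ge1/(C\sqrt n)$. Finally, $L_{b^j}\to L_{a^j}$ uniformly as $\epsilon\to0$, because the minimizing ratio $u/t$ is bounded by Lemma \ref{lem:tilt}(ii). So the hypotheses of Theorem \ref{thm:main}(i), and of Theorem \ref{thm:cos} at $w=0$, hold with a small absolute constant in place of $C_*$, while the conclusions fail.

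\bigskip
\noindent
{\bf Theorem \ref{thm:main}(ii).}
Let $j$ be an odd integer nearest to $n/2$, let $b=a^j$, and obtain $a$ from $b$ by replacing the zero weights with $1/n$. The two allocations always make the same decision, so $b\succsim a$. But $\sqrt nL_b(z)\to n-j$ as $z\to\infty$, whereas $\sqrt nL_a(z)\le(n-j)(1-1/n)$. Thus $L_b(z)-L_a(z)\ge1/(3\sqrt n)$ for large $z$.

\bigskip
\noindent
{\bf The second term of Theorem \ref{thm:cos}.}
Let $n$ be a multiple of $10$, and let $n^{1/4}\le z=o(\sqrt n)$. Let $a$ give weight $6$ to one fifth of the groups and weight $1$ to the rest. Let $b=a^j$ with $j=n/2-\lfloor z^2/100\rfloor$. For either allocation, regress the vector $(1,\dots,1)$ on the weights, and let $A_2$ and $A_4$ be the sums of the second and fourth powers of the residuals. From $\log\cosh x=x^2/2-x^4/12+O(x^6)$ we get, for small $t$,
\[
\min_u\sum\log\cosh(t-ua_i)=\frac{A_2t^2}2-\frac{A_4t^4}{12}+O(nt^6),
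\]
and likewise for $b$. Minimizing over $t$ in the definition of the profile then gives
\[
\sqrt nL(z)=z\sqrt{A_2}-\frac{A_4z^3}{12A_2^{3/2}}+O\left(\frac{z^5}{n^{3/2}}\right).
\]
For $a$ the residuals are $-1/2$ and $3/4$, so $A_2=n/2$ and $A_4=17n/64$. For $b$ we have $A_2=A_4=n-j$. Hence
\[
L_a(z)-L_b(z)=\left(\frac{5\sqrt2}{128}-\frac{\sqrt2}{200}+o(1)\right)\frac{z^3}n,
\]
which is positive and of larger order than $\mu$. By Theorem \ref{thm:main}(ii), $H_b(w)<H_a(w)$ at some $w\sim z/\sqrt2$. But $\kappa(b)-\kappa(a)$ is positive and of order $z^2/n$, which is the order of $\mu^2w^2$.

\subsection{Heterogeneous groups and preference intensities}

Section \ref{sec:result} never uses the assumption that the groups share one distribution or one rule. Theorems \ref{thm:main} and \ref{thm:cos} therefore hold, with the same constant, for independent symmetric $X_i\in[-1,1]$ with different distributions and for group-specific odd nondecreasing rules $r_i$, provided $\sigma,\tau_a,\tau_b>0$. The only change is to replace $\rho c(a)$ with the correlation between $S$ and $T_a$.

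Preference intensities are covered as well. Suppose, as in \citet[Section 5.1]{Kikuchi}, that the average utility in group $i$ is a bounded symmetric variable $\Theta_i$, scaled to lie in $[-1,1]$, and that the vote margin is an odd nondecreasing function $g(\Theta_i)$. Taking $\Theta_i$ in place of $X_i$ and $r\circ g$ in place of $r$ gives both theorems for welfare measured by total utility.

\end{document}
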